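\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\def\F{{\bf F}}
\def\Pr{{\bf P}}
\def\OO{{\cal O}}
\def\EE{{\cal E}}
\def\RR{{\cal R}}
\def\VV{{\cal V}}
\def\WW{{\cal W}}
\def\NN{{\cal N}}
\def\LL{{\cal L}}
\def\pp{{\mathfrak p}}
\def\nn{{\mathfrak n}}
\def\Qed{~~$\diamondsuit$}
\begin{document}

\title{Equations for the Shimura curves over $\F_q(T)$\\
\large\em of every discriminant and Eichler level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Equations for the Shimura curves over $\F_q(T)$}
\institute{}
\maketitle

\begin{abstract}
A quaternion algebra $D$ over $\F_q(T)$ that is split at infinity gives
rise to modular curves $X_0^D(\nn)$, the Shimura curves of function field
arithmetic. For division algebras, equations have been published only in
a few small cases. We give one closed formula for all of these curves,
assuming only that $q$ is odd and that the product of the discriminant
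and the level has degree $d\ge3$. It includes the Drinfeld modular curves
$X_0(\nn)$. Let $m=\lfloor(d-1)/2\rfloor$. We write down a pencil of
quadrics $B$ and a Frobenius map $\sigma$ on $\Pr^{2m+2}$. The curve is
birational to the locus where $B(v,\sigma^iv)=0$ for $0\le i<m$, and where
$B(v,\sigma^mv)$ vanishes for exactly one prescribed member of the pencil;
for odd $d$ we divide by a cyclic group of order $q+1$. The Atkin-Lehner
involutions act linearly. The same equations describe the reduction at
every good prime, up to a purely inseparable map, and so give explicit
curves that attain the Drinfeld-Vl\u{a}du\c{t} bound.
\end{abstract}

\section{Introduction}

\subsection{Review: Quaternion orders over $\F_q(T)$, elliptic sheaves,
and their modular curves.}

Let $q$ be a power of an odd prime $p$, and let $A=\F_q[T]$. Let $D$ be a
quaternion algebra over $\F_q(T)$ that is split at $\infty$; the matrix
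algebra is allowed. Fix an $A$-order $R\subset D$, and let $N$ be its
reduced discriminant, a monic polynomial of degree $d$. For each prime
power $\pp^e$ exactly dividing $N$ we assume that
$$
R_\pp=A_\pp[{\bf i}]\oplus A_\pp[{\bf i}]\,{\bf j},\qquad
{\bf i}^2=c_\pp\in A_\pp^*,\quad {\bf j}^2=\pp^e,\quad
{\bf ij}=-{\bf ji}.
$$
The residues of the $c_\pp$ define an element $c\in(A/N)^*$. Every Eichler
order has this form: if its level is $\nn$, then $N$ is $\nn$ times the
discriminant of $D$, and $c$ is a square at the primes of $\nn$ and a
nonsquare at the ramified primes. The orders that define nonsplit Cartan
level structures have this form too.

Let $K$ be a field containing $\F_q$, and let $\theta\in K$ satisfy
$N(\theta)\ne0$. The main case is $K=\F_q(T)$, $\theta=T$; finite fields
$K$ give the reductions at good primes. For a field $k\supset K$ we write
$x$ for the coordinate on $\Pr^1_k$, so that $A\otimes k=k[x]$. We write
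$f^{(q)}$ for the result of raising the coefficients of $f$ to the $q$th
power, and use the same notation for sheaves. The order $R$ and a maximal
order at $\infty$ define a sheaf of algebras $\RR$ on $\Pr^1_k$.

A {\em chain} is an increasing sequence $\EE=(\EE_i)_{i\in{\bf Z}}$ of
locally free right $\RR$-modules of rank one, such that
$\EE_{i+2}=\EE_i(\infty)$ and each $\EE_{i+1}/\EE_i$ has length $2$. It is
{\em normalized} if $\deg\EE_0=\deg\RR$. The difference of these degrees
is even, so exactly one shift of each chain is normalized. An
{\em elliptic sheaf} is a normalized chain with compatible $\RR$-linear
injections $\tau:\EE_i^{(q)}\to\EE_{i+1}$ whose cokernels have length $2$
and are supported at $x=\theta$. For maximal $R$ this is the definition of
Laumon, Rapoport and Stuhler~\cite{LRS}. A smaller $R$ amounts to a level
structure.

Let $X/K$ be the coarse moduli space of elliptic sheaves. We use two
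standard facts \cite{Dr,LRS,BS}. First, $X$ is a smooth and geometrically
irreducible curve. Second, it is the quotient of a fine moduli space by a
finite group, so its generic point is represented by an elliptic sheaf
over a separable extension of $K(X)$. For an Eichler order $X$ is
$X_0^D(\nn)$. If $D$ is the matrix algebra this is Drinfeld's curve
$X_0(\nn)$ without its cusps. Otherwise $X$ is projective, and is the
analogue of a Shimura curve.

Equations for Shimura curves are hard to find, because there are no cusps
at which to expand modular functions. Over number fields they are computed
one curve at a time, as in Elkies' work on the $(2,3,7)$ triangle
group~\cite{E237}. Over $\F_q(T)$ the same difficulty arises when $D$ is a
division algebra. Papikian computed the genus for maximal
orders~\cite{PapG} and found the equation of a curve of genus
zero~\cite{PapL}. For the matrix algebra more is known, including the
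hyperelliptic cases~\cite{Sch} and recursive equations for
towers~\cite{EDr,BBN}. Equations for related surfaces, which parametrize
shtukas with two legs, appear in \cite{dFF,LW}. We know of no earlier
formula for $X$ with arbitrary discriminant and level.

In section~2 we prove such a formula for every $d\ge3$. (For Eichler
orders with $d\le2$ the genus is zero.) Here is the case $d=2m+2$, with
$\theta$ transcendental over $\F_q$. Let $\lambda(f)$ be the coefficient
of $T^{d-1}$ in the remainder of $f$ modulo $N$, and let
$u=u_0+u_1T+\cdots+u_{d-1}T^{d-1}$. Then $X$ is birational to the reduced
curve in $\Pr^d$ with equations
\begin{gather*}
\lambda\bigl(c\,u\,u^{(q^i)}\bigr)=0,\qquad
\lambda\bigl(Tc\,u\,u^{(q^i)}\bigr)=(-1)^iz^{q^i+1}\qquad(0\le i<m),\\
\lambda\bigl((T-\theta^{q^{m-1}})\,c\,u\,u^{(q^m)}\bigr)=(-1)^mz^{q^m+1},
\qquad \lambda\bigl(c\,u\,u^{(q^m)}\bigr)\ne0 .
\end{gather*}
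The genus grows roughly like $q^{d-2}$, but there are only $d-1$
equations, each with at most $d^2+1$ terms. Section~3 compares the formula
with known genera in two examples, and section~4 reduces it to finite
fields.

The proof replaces an elliptic sheaf by its lattice of endomorphisms of
trace zero, and records the eigenvalues of these endomorphisms at the
zeros of $N$ and at $\infty$. Several ingredients are known. Desale and
Ramanan~\cite{DR} related bundles of rank $2$ to linear spaces on two
quadrics. Casagrande~\cite{Cas} did the same for parabolic bundles on
$\Pr^1$ with an odd number of marked points, in characteristic zero. Our
Proposition~2 is a variant of her theorem that allows odd characteristic,
multiple points and either parity. We prove it by hyperbolic reduction of
quadratic forms (see~\cite{ABB}). Neighboring lattices are due to
Kneser~\cite{Kn}. Subspaces spanned by the Frobenius images of a vector
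occur in Deligne-Lusztig theory~\cite{DL} and in Drinfeld's toy
shtukas~\cite{Ding}.

The method depends on the Frobenius map. It does not give equations for
Shimura curves over number fields, and we do not treat even $q$ or
function fields of positive genus.

\section{The curve $X$ and a pencil of quadrics}

\subsection{Preliminaries}

Assume $d\ge3$, and put $m=\lfloor(d-1)/2\rfloor$. Let $Z$ be the space of
pairs $z=(z_0,z_1)\in\F_q^2$, subject to $z_0+z_1=0$ when $d$ is even. Let
$\beta$ be the symmetric bilinear form on $Z$ with
$\beta(z,z)=(-1)^{d+1}z_0z_1$. The space
$$
V=(A/N)\oplus Z
$$
has dimension $2m+3$. On $V_k=V\otimes k$ we define
\begin{gather*}
\sigma(u,z_0,z_1)=(u^{(q)},z_1^q,z_0^q),\\
B\bigl((u,z),(u',z')\bigr)=\lambda\bigl((x-T)\,c\,uu'\bigr)+\beta(z,z').
\end{gather*}
The values of $B$ are polynomials of degree at most $1$ in $x$, and
$B(\sigma v,\sigma v')=B(v,v')^{(q)}$. We regard $B$ as a pencil of forms
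$B_a$, where $B_a$ is the value at $x=a$ and $B_\infty$ is the coefficient
of $x$. The singular members are at the zeros of $N$ and at $\infty$. For
a subspace $\Lambda\subset V_k$ we write $\sigma\Lambda$ for the $k$-span
of its image.

If $d$ is odd, let $\mu$ be the group of $(q+1)$st roots of unity, acting
by $(u,z_0,z_1)\mapsto(u,\zeta z_0,\zeta^{-1}z_1)$. If $d$ is even, let
$\mu$ be trivial. The action preserves $B$ and commutes with $\sigma$.

For the rest of this subsection $k\supset K$ is separably closed. We view
$V_k$ as a torsion sheaf on $\Pr^1_k$: the first summand is $k[x]/N(x)$,
and $Z_k$ is supported at $\infty$. For $v=(u,z)$ and $v'=(u',z')$, let
$[v,v']$ be the section of $k(x)/\OO(-3\infty)$ that equals $cuu'/N$ on
the affine line and $\beta(z,z')x^{-2}$ at $\infty$.

A {\em lattice} is a vector bundle $\WW$ of rank $3$ on $\Pr^1_k$, with a
symmetric bilinear form $h$ on its generic fiber $W$ and a surjection
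$\rho:\WW\to V_k$, such that:
\begin{itemize}
\item[(a)] $h(w,w')\equiv[\rho w,\rho w']$ modulo $\OO(-3\infty)$ for
local sections $w,w'$ of $\WW$;
\item[(b)] $h$ identifies $\WW':=\ker\rho$ with
${\cal H}om(\WW,\OO(-3\infty))$.
\end{itemize}
Then $\deg\WW+\deg\WW'=-9$ and $\deg\WW-\deg\WW'=2m+3$, so
\begin{equation}\label{deg}
\deg\WW=m-3,\qquad \deg\WW'=-m-6,\qquad \chi(\WW)=m.
\end{equation}
We call $\WW$ {\em regular} if $H^1(\WW)=0$. By (b) and Serre duality this
means $H^0(\WW'\otimes\OO(1))=0$. Hence for a regular lattice
\begin{equation}\label{inj}
\rho\ \hbox{is injective on}\ H^0(\WW(a))
\quad\hbox{for every $a\in k$ with $N(a)\ne0$.}
\end{equation}

Two distinct lattices $\WW,\WW_1$ in $(W,h)$ are {\em neighbors} if they
agree away from $\theta$, have the same $\rho$, and satisfy
$(x-\theta)\WW\subset\WW_1$ at $\theta$. Both are self-dual at $\theta$,
so their relative elementary divisors have exponents $-1,0,1$, and the
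relation is symmetric. The image $\ell$ of $(x-\theta)\WW$ in the fiber of
$\WW_1$ at $\theta$ is an isotropic line, and $\WW\cap\WW_1$ is the
preimage of $\ell^\perp$. Each isotropic line comes from exactly one
neighbor of $\WW_1$.

A {\em Frobenius lattice} is a lattice with an additive map
$\varphi:W\to W$ such that the bundle $\varphi\WW$ generated by the image
of $\WW$ is a neighbor of $\WW$, and
$$
\varphi(fw)=f^{(q)}\varphi w,\qquad
h(\varphi w,\varphi w')=h(w,w')^{(q)},\qquad \rho\varphi=\sigma\rho .
$$

We now attach a lattice to a chain $\EE$. By Morita equivalence, $\EE$
gives at $\infty$ a chain of free $k[[1/x]]$-modules $L_i$ of rank $2$
with $L_{i+2}=xL_i$. A {\em frame} is a choice of bases $e_i$ of the lines
$L_i/L_{i-1}$ with $e_{i+2}=xe_i$. The endomorphisms of the generic fiber
of $\EE$ form a quaternion algebra over $k(x)$. Let $W$ be its subspace of
trace zero, with $h(w,w)=w^2/N(x)$, and let
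$$
\WW=\{w\in W:\ w\EE_i\subset\EE_{i+d-2}\ \hbox{for all $i$}\}
$$
as a sheaf. On the affine line, ${\cal E}nd_{\RR}(\EE_0)$ is locally
isomorphic to $\RR$, canonically up to inner automorphisms. It therefore
maps canonically onto the largest commutative quotient of $R\otimes k$,
which is $(k[x]/N)[{\bf i}]$. The image of $w$ is $u{\bf i}$, and this $u$
is the first component of $\rho w$. Given a frame, the second component is
defined by $we_i=z_ie_{i+d-2}$ for $i=0,1$.

To check (a) and (b) at a zero of $N$, use the orthogonal basis
${\bf i},{\bf j},{\bf ij}$. At $\infty$, choose anticommuting $\eta,\Pi$
with $\eta^2=1$, $\Pi^2=x$, $\eta e_i=(-1)^ie_i$ and $\Pi e_i=e_{i+1}$.
Then use the orthogonal basis $x^m\eta$, $x^{m-1}\Pi$, $x^{m-1}\eta\Pi$ if
$d$ is even, and $x^{m-1}\eta$, $x^{m-1}\Pi$, $x^{m-1}\eta\Pi$ if $d$ is
odd. At all other points $\WW$ is self-dual.

\medskip
{\bf Proposition 1.}
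{\em
i) Every lattice comes from a normalized chain with a frame. Every
isomorphism between the lattices of two such chains is induced by an
isomorphism of chains, unique up to a scalar.
\\
ii) The isomorphism classes of elliptic sheaves over $k$ correspond
bijectively to the $\mu$-orbits of isomorphism classes of Frobenius
lattices over $k$, where $\mu$ acts on $\rho$. The bijection is compatible
with all $K$-embeddings of separably closed fields.
}

{\em Proof}\/: i) We first work over the completed local ring at a closed
point $a$ of $\Pr^1_k$. All its units are squares. By (a) and (b), the
lattice is an orthogonal sum $W^+\oplus W^-$, where $W^-\subset\ker\rho$
and $h$ is a perfect $\OO(-3\infty)$-valued pairing on $W^-$. At a zero of
$\pp\mid N$, the summand $W^+$ has a generator $w$ with $\rho w=1$ and
$Nh(w,w)=c_\pp$. At $\infty$, it is an isometric lift of $(Z_k,\beta)$ for
the form $x^2h$. Elsewhere $W^+=0$. So any two lattices are isomorphic at
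$a$. Since $W^-\ne0$, we can change the determinant of a local isomorphism
by a reflection in $W^-$.

By (b), the determinant of $Nh$ on the affine line is a constant times
$N^2$, which is a square. So $k(x)\oplus W$ has exactly two structures of
quaternion algebra in which $W$ has trace zero and $w^2=Nh(w,w)$. They are
opposite to each other. Fix one, call it $H$, and identify it with
$D\otimes k(x)$; both algebras are split, by Tsen's theorem and because
$p$ is odd.

Choose a framed chain $\EE^0$ with $\EE^0_0=\RR$. By the first paragraph,
its lattice is isomorphic to $\WW$ at each $a$ by a map that respects
multiplication. By the Skolem-Noether theorem this map is conjugation by
some $g_a$, and we may take $g_a=1$ for almost all $a$. The framed chain
$\EE=g\EE^0$ then has lattice $\WW$.

The normalizer of a local Eichler order is generated by the scalars, the
units, and, if the order is not maximal, one more element. At a zero of
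$N$ that element is $\bf j$, which changes the sign of $\rho$. At $\infty$
it is $\Pi$, which interchanges $z_0$ and $z_1$; units only rescale these
coordinates, and for even $d$ they fix them. The lattice determines the
local order at every point. Thus $g_a$ is unique up to scalars and units,
and $(\WW,H)$ determines $\EE$ up to twisting by a line bundle. Twisting
changes $\deg\EE_0$ by an arbitrary multiple of $4$.

Now replace $H$ by its opposite. Applying $w\mapsto-w$, we see that this
is equivalent to keeping $H$ and replacing $\rho$ by $-\rho$. At the zeros
of $N$ we must multiply $g_a$ by $\bf j$, which changes $\deg\EE_0$ by
$-2d$ in all. At $\infty$ we change the sign of $e_1$ if $d$ is odd, and
shift the chain by one step if $d$ is even. In both cases the total change
of degree is $2$ modulo $4$. Hence exactly one of the two multiplications
comes from a normalized chain.

This proves existence. It also shows that an isomorphism between the
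lattices of normalized chains respects multiplication. Such an isomorphism
therefore comes from an isomorphism of the generic fibers of the chains.
The two chains then differ by a line bundle of degree zero, which is
trivial. This proves (i).

ii) An elliptic sheaf has a frame with $\tau e_i=e_{i+1}$, since this
requires only a $(q^2-1)$st root. The frame is unique up to multiplying
$e_0$ by an element of $\F_{q^2}^*$, and these changes move $\rho$ through
its $\mu$-orbit. Then $\varphi w=\tau w^{(q)}\tau^{-1}$ defines a
Frobenius lattice.

Conversely, let $(\WW,\varphi)$ be a Frobenius lattice, and let $\EE$ be
the chain given by (i). The neighbors of $\WW$ correspond to the lines in
the two-dimensional Morita fiber of $\EE$ at $\theta$. So $\varphi\WW$
determines submodules $\EE^1_i\subset\EE_{i+1}$ of colength $2$ at
$\theta$, and these form a normalized chain. The shift of index
interchanges $z_0$ and $z_1$, as does $\sigma$. Thus $\varphi$ is an
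isomorphism from the lattice of $\EE^{(q)}$ to the lattice of $\EE^1$. By
(i) it comes from an isomorphism $\tau:\EE^{(q)}\to\EE^1$, unique up to a
scalar. The scalar does not affect the isomorphism class of $(\EE,\tau)$,
because it has a $(q-1)$st root.

Passing to a frame with $\tau e_i=e_{i+1}$ does not change $\rho$ if $d$
is even. If $d$ is odd it multiplies $(z_0,z_1)$ by some
$(\zeta,\zeta^{-1})$. This must commute with $\sigma$, so $\zeta\in\mu$.
The two constructions are therefore inverse to each other, and they
commute with extension of scalars.\Qed

\medskip
Next we classify the regular lattices. Extend $B$ to $V\otimes k(x)$, and
put
$$
\VV'=V_k\otimes\OO(-2\infty),\qquad
\VV=\{y:\ B(y,V_k)\subset\OO(-\infty)\}\cong V_k^*\otimes\OO(-1).
$$
These bundles are dual for the $\OO(-3\infty)$-valued pairing $B$. Write
$y=(y',y'')$ according to the two summands of $V$. Define $r:\VV\to V_k$
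by substituting $x=T$ in $(x-T)y'$ on the affine line, and by the value of
$-xy''$ at $\infty$. Then $r$ is surjective with kernel $\VV'$. The
identity $\lambda((x-T)^{-1})=1/N(x)$ gives
\begin{equation}\label{link}
B(y_1,y_2)\equiv[ry_1,ry_2]\pmod{\OO(-3\infty)}.
\end{equation}

Call a subspace $\Lambda\subset V_k$ {\em admissible} if it has dimension
$m$, satisfies $B(\Lambda,\Lambda)=0$, and meets the kernel of each $B_a$
only in $0$. The last condition says that $\Lambda\otimes\OO(-2\infty)$ is
a subbundle of $\VV$. For admissible $\Lambda$ let
$$
\WW_\Lambda=(\VV\cap\Lambda^\perp)\big/\bigl(\Lambda\otimes\OO(-2\infty)\bigr),
$$
with $h$ and $\rho$ induced by $B$ and $r$.

\medskip
{\bf Proposition 2.}
{\em
i) $\WW_\Lambda$ is a regular lattice with
$\rho H^0(\WW_\Lambda)=\Lambda$. It has no nontrivial automorphisms.
\\
ii) Every regular lattice is isomorphic to some $\WW_\Lambda$.
}

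{\em Proof}\/: i) The bundle $\VV\cap\Lambda^\perp$ is $U\otimes\OO(-1)$,
where $U\subset V_k^*$ is the annihilator of $\Lambda$. So $\WW_\Lambda$
is a quotient of $\OO(-1)^{m+3}$ of rank $3$ and degree $m-3$, and its
$H^1$ vanishes. Since $\Lambda\otimes\OO(-2\infty)$ is a subbundle, the
transposed map from $\VV'$ to $\VV/(\VV\cap\Lambda^\perp)$ is surjective.
Hence $\rho$ is surjective. Condition (a) is (\ref{link}). The kernel of
$\rho$ lies in the dual of $\WW_\Lambda$ and has the same degree, which
gives (b).

For $v=(u,z)\in\Lambda$ put $y=((x-T)^{-1}u,0)$. Then
$B(y,\cdot)=B_\infty(v,\cdot)$, so $y\in\Lambda^\perp$. Moreover $y$ lies
in $\VV$ on the affine line, and
$$
y-v/x=\bigl(x^{-1}(x-T)^{-1}Tu,\ -z/x\bigr)
$$
lies in $\VV$ at $\infty$. Thus $y$ defines a global section of
$\WW_\Lambda$, and its image under $\rho$ is $v$. Since $H^0$ has
dimension $m$, we get $\rho H^0(\WW_\Lambda)=\Lambda$. The sections of
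$\WW_\Lambda(\theta)$ span the generic fiber, and by (\ref{inj}) every
automorphism fixes them.

ii) We glue the given lattice to $\VV$. Let
$$
\NN=\{(w,y)\in\WW\oplus\VV:\ \rho w=ry\},
$$
so that $0\to\WW'\to\NN\to\VV\to0$ is exact. This bundle has rank $2m+6$
and degree $-3(m+3)$. By (a) and (\ref{link}) the form $h\oplus(-B)$ on
$\NN$ takes values in $\OO(-3\infty)$. Comparing degrees shows that it is
perfect.

By regularity, $H^0(\NN\otimes\OO(1))$ injects into
$H^0(\VV\otimes\OO(1))=V_k^*$. Its image $U$ has dimension at least
$\chi(\NN\otimes\OO(1))=m+3$. These sections span a subbundle
$\LL\subset\NN$ that maps isomorphically onto the subbundle
$U\otimes\OO(-1)$ of $\VV$. It is isotropic, since there is no nonzero map
$\OO(-2)\to\OO(-3)$. Therefore $\dim U=m+3$ and $\LL=\LL^\perp$. Let
$\Lambda\subset V_k$ be the annihilator of $U$, of dimension $m$.

The map $\WW'\to\NN/\LL$ is injective on every fiber, because $\LL\to\VV$
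is. Its transpose $\LL\to\WW$ is therefore surjective. The kernel consists
of the $(0,y)$ with $y\in\VV'$ that are orthogonal to $\LL$, so it is
$\Lambda\otimes\OO(-2\infty)$. This kernel is a subbundle of
$\LL\cong\VV\cap\Lambda^\perp$, so $\Lambda$ is admissible, and we obtain
an isomorphism $\WW_\Lambda\to\WW$. It respects the forms because $\LL$ is
isotropic, and it respects $\rho$ because $\LL\subset\NN$.\Qed

\medskip
Call two admissible subspaces $\Lambda,\Lambda_1$ {\em adjacent} if
$$
\dim(\Lambda\cap\Lambda_1)=m-1,\qquad
B(\Lambda,\Lambda_1)=k\cdot(x-\theta).
$$

{\bf Proposition 3.}
{\em
i) Let $\WW,\WW_1$ be regular lattices that are neighbors. Then their
subspaces $\Lambda,\Lambda_1$ are equal or adjacent.
\\
ii) If $\Lambda$ and $\Lambda_1$ are adjacent, there is exactly one
isomorphism from $\WW_{\Lambda_1}$ onto a neighbor of $\WW_\Lambda$.
\\
iii) If $\Lambda$ is adjacent to $\sigma\Lambda$, there is exactly one
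$\varphi$ that makes $\WW_\Lambda$ a Frobenius lattice.
}

{\em Proof}\/: i) Suppose $\Lambda\ne\Lambda_1$. By (\ref{inj}) we have
$\Lambda\cap\Lambda_1=\rho H^0(\WW\cap\WW_1)$, so this intersection has
dimension $m-1$. Take $w\in H^0(\WW)$ and $w_1\in H^0(\WW_1)$, with images
$(u,z)$ and $(u',z')$, and put $f=h(w,w_1)$. For $a\in k$ consider the
differential $(a-x)f\,dx$. By (a), its residues at the zeros of $N$ add up
to $\lambda((a-T)cuu')$, and its residue at $\infty$ is $\beta(z,z')$. Its
only other possible pole is a simple one at $\theta$. The residue theorem
gives
$$
B(\rho w,\rho w_1)=-(x-\theta)\,{\rm Res}_\theta(f\,dx).
$$
If $w\notin\WW_1$ and $w_1\notin\WW$, the residue is not zero. Indeed at
$\theta$ the lattice $\WW$ is self-dual and is generated by $w$ and
$\WW\cap\WW_1$, and $w_1$ pairs integrally with $\WW\cap\WW_1$.

ii) Let $\Lambda_0=\Lambda\cap\Lambda_1$. Write
$\Lambda=\Lambda_0\oplus kv$ and $\Lambda_1=\Lambda_0\oplus kv_1$ with
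$B(v,v_1)=x-\theta$. Let $P$ be the orthogonal complement of
$\Lambda+\Lambda_1$ in $V\otimes k(x)$. Then
$\Lambda^\perp=P\oplus k(x)v$ and $\Lambda_1^\perp=P\oplus k(x)v_1$. This
identifies the generic fibers of both lattices isometrically with
$P/(\Lambda_0\otimes k(x))$. The projection $\Lambda^\perp\to P$ is
$$
y\longmapsto y-\frac{B(y,v_1)}{x-\theta}\,v .
$$
For $y\in\VV$, the coefficient of $v$ lies in $\OO(-2\infty)$ away from
$\theta$. So away from $\theta$ the lattice $\WW_\Lambda$ is the image of
$\VV\cap P$, with $\rho$ induced by $r$. By symmetry the same holds for
$\WW_{\Lambda_1}$. At $\theta$ the formula shows that
$(x-\theta)\WW_\Lambda\subset\WW_{\Lambda_1}$. The two lattices differ
because $\Lambda\ne\Lambda_1$, so they are neighbors.

By (\ref{inj}), only one section of $\WW_\Lambda(\theta)$ has image $v_1$.
It lies in every neighbor with subspace $\Lambda_1$, and it does not lie
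in $\WW_\Lambda$. Its polar part thus determines the isotropic line of
that neighbor. So the neighbor is unique, and the isomorphism is unique by
Proposition~2(i).

iii) The bundle $\WW_\Lambda^{(q)}$, with the map induced by $\sigma\rho$,
is a regular lattice with subspace $\sigma\Lambda$. Apply Proposition~2
and part (ii).\Qed

\subsection{Computation}

{\bf Theorem 1.}
{\em
Let $Y\subset\Pr(V_K)=\Pr^{2m+2}_K$ be the reduced locus of the $v$ such
that
\begin{gather*}
B(v,v)=B(v,\sigma v)=\cdots=B(v,\sigma^{m-1}v)=0,\\
B(v,\sigma^mv)\ \hbox{is a nonzero multiple of}\ \ x-\theta^{q^{m-1}}.
\end{gather*}
i) $Y/\mu$ is a geometrically irreducible curve. Its points over any
algebraically closed field inject naturally into those of $X$, and the
inverse is a purely inseparable rational map $X\dashrightarrow Y/\mu$
defined over $K$.
\\
ii) This map is birational if $\theta$ is transcendental over $\F_q$, or
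if $m\le2$.
\\
iii) For every $\theta$, the subspace
$\Lambda=\langle v,\sigma^{-1}v,\ldots,\sigma^{1-m}v\rangle$ defines a
birational map from $X$ onto its image in ${\rm Gr}(m,V)/\mu$.
}

{\em Proof}\/: We first show that each point of $Y$ gives an elliptic
sheaf. We then show that the generic elliptic sheaf arises in this way,
and finally we treat separability.

Let $\Omega\supset K$ be algebraically closed, and let $v\in Y(\Omega)$.
The vectors $v,\sigma v,\ldots,\sigma^mv$ are independent. Otherwise
$\sigma^mv$ would lie in the span of the others, and $B(v,\sigma^mv)$
would vanish. So the space $\Lambda$ in (iii) has dimension $m$ and
contains no nonzero $\sigma$-stable subspace. The equations say that
$B(\Lambda,\Lambda)=0$ and $B(\Lambda,\sigma\Lambda)=\Omega\cdot(x-\theta)$.
They also show that the vectors of $\Lambda$ orthogonal to $\sigma\Lambda$
form the hyperplane $\Lambda\cap\sigma\Lambda$.

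Suppose that $\kappa\in\Lambda$ lies in the kernel of a singular form
$B_a$. Since $a\ne\theta$ we get $B(\kappa,\sigma\Lambda)=0$, so
$\kappa\in\sigma\Lambda$. As $\sigma$ permutes the kernels, the span
$\Lambda^\flat$ of all such $\kappa$ lies in $\sigma\Lambda^\flat$. It is
therefore $\sigma$-stable, hence zero. Thus $\Lambda$ is admissible and
adjacent to $\sigma\Lambda$.

Conversely, suppose that $\Lambda\subset V_k$ is adjacent to
$\sigma\Lambda$ and contains no nonzero $\sigma$-stable subspace. Put
$\Lambda^{j}=\Lambda\cap\sigma\Lambda\cap\cdots\cap\sigma^j\Lambda$. Then
$\dim\Lambda^j=m-j$ for $j\le m$, by induction: the spaces $\Lambda^j$ and
$\sigma\Lambda^j$ are hyperplanes in $\sigma\Lambda^{j-1}$, they are
distinct if $j<m$, and they meet in $\Lambda^{j+1}$. Let $v$ span
$\Lambda^{m-1}$. The vectors $v,\ldots,\sigma^{m-1}v$ lie in
$\sigma^{m-1}\Lambda$. They form a basis, since otherwise they would span
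a $\sigma$-stable subspace. Hence $v\in Y(k)$. Over $\Omega$ these two
constructions are mutually inverse.

Propositions 1, 2 and 3(iii) now give an injection
$$
\gamma:\ Y(\Omega)/\mu\longrightarrow X(\Omega)
$$
that commutes with ${\rm Aut}(\Omega/K)$.

We turn to the generic point. Let $k$ be a separable closure of $K(X)$,
and let $k_0=Kk^p$. The field $k_0$ is separably closed. It is the kernel
of the differential on $k$ over $K$, so it does not contain $K(X)$. Let
$(\WW,\varphi)$ be a Frobenius lattice over $k$ that represents the
generic point of $X$, and put $\WW_1=\varphi\WW$.

The $k_0(x)$-span of $\varphi(W)$ is a $k_0$-structure on $W$, for which
$\WW_1$, $h$, $\rho$ and $\varphi$ are all rational. Let $\ell$ be the
isotropic line in the fiber of $\WW_1$ at $\theta$ that corresponds to the
neighbor $\WW$. If $\ell$ were rational over $k_0$, then $(\WW,\varphi)$
would be defined over $k_0$. By Proposition~1(ii) the generic point would
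then lie in $X(k_0)$, which is false. A $k_0$-rational line in the
projective plane meets the conic of isotropic lines only in
$k_0$-rational points, because $p$ is odd. Therefore
\begin{equation}\label{gen}
\ell\ \hbox{lies in no proper $k_0$-rational subspace of the fiber.}
\end{equation}
In particular, a $k_0$-rational local section of $\WW_1$ that also lies in
$\WW$ has value $0$ in that fiber, since its value is orthogonal to $\ell$.

{\em No line in $W$ is stable under $\varphi$.} Such a line $L$ would be
rational over $k_0$. The line bundles $L\cap\WW$ and
$L\cap\WW_1=\varphi(L\cap\WW)$ have the same degree and agree away from
$\theta$, so they would be equal. A $k_0$-rational generator of
$L\cap\WW_1$ at $\theta$ would then lie in $\WW$, contrary to (\ref{gen}).

{\em The lattice $\WW$ is regular.} Suppose that $M=H^0(\WW'(\infty))$ is
not zero. On $M$ the form $h$ takes values in $H^0(\OO(-\infty))=0$, so
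$M$ spans a line in $W$. This line is not stable under $\varphi$, so some
$w\in M$ lies outside $H^0(\WW_1'(\infty))=k\,\varphi(M)$. Then
$(x-\theta)w$ is a global section of $\WW_1'(2\infty)$ whose value at
$\theta$ spans $\ell$. The values at $\theta$ of all global sections of
this bundle form a $k_0$-rational subspace. By (\ref{gen}) it is the whole
fiber, so the bundle has degree at least $0$. But its degree is $-m$, by
(\ref{deg}).

Let $\Lambda=\rho H^0(\WW)$, which is admissible by Proposition~2. A
nonzero $\sigma$-stable subspace of $\Lambda$ would contain a nonzero
vector $\rho w$ fixed by $\sigma$, by Lang's theorem. Then
$\rho\varphi w=\rho w$, so $\varphi w=w$ by (\ref{inj}), and this is
impossible. In particular $\Lambda\ne\sigma\Lambda$, so these subspaces
are adjacent by Proposition~3(i). Thus $\Lambda$ comes from a point
$v\in Y(k)$. By the uniqueness in Proposition~3(iii), $\gamma(v)$ is the
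generic point of $X$.

We can now prove (i). Take $\Omega\supset k$ of infinite transcendence
degree. Since $\gamma$ is injective and equivariant, the fields of
definition of $y$ and $\gamma(y)$ have the same perfect closure, for every
$y$. The nonempty locus $Y$ is defined by $2m+1$ equations in an open
subset of $\Pr^{2m+2}$, so all its components have positive dimension.
Hence $\gamma$ takes the generic point of each geometric component of
$Y/\mu$ to a generic point of $X$. These images are all conjugate over
$\overline K$, so there is only one component, and it is a curve. The
$\mu$-orbit of $v$ is defined over $k$ and fixed by ${\rm Gal}(k/K(X))$.
So it generates a subfield $K'\subset K(X)$, over which $K(X)$ is purely
inseparable. This proves (i).

Suppose that $K'\ne K(X)$. Then $K'\subset k_0$, because $K(X)$ is
separable over $K(f)$ whenever $df\ne0$. The field of definition of $v$ is
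separable over $K'$, so $v$ is rational over $k_0$. Thus for (ii) it is
enough to show that $v$ is not rational over $k_0$. In the same way, for
(iii) it is enough to show this for $\Lambda$.

If $\Lambda$ were rational over $k_0$, it would contain a $k_0$-rational
vector $\rho w$ outside $\sigma\Lambda$, with $w\in H^0(\WW)$. By
(\ref{inj}) for $\WW_1$, the section $w$ would be rational over $k_0$. But
the value of $(x-\theta)w$ at $\theta$ spans $\ell$, contrary to
(\ref{gen}). This proves (iii), and also (ii) for $m=1$.

Finally let $m\ge2$, and put $\WW_j=\varphi^j\WW$. These lattices are
regular, and $\WW_j$, $\WW_{j+1}$ are neighbors at $\theta^{q^j}$. By
(\ref{inj}), global sections of two consecutive ones are equal if they
have the same image under $\rho$. Hence $v=\rho w$ for a common section
$w$ of $\WW_0,\ldots,\WW_{m-1}$. Likewise $\rho$ maps
$$
M'=H^0(\WW_1\cap\cdots\cap\WW_{m-1})
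$$
isomorphically onto $\sigma\Lambda^{m-2}$. So $M'$ has dimension $2$, and
it contains $w$ and $\varphi w$.

Suppose that $v$ is rational over $k_0$. Then so is $w$, and by
(\ref{gen}) it vanishes at $\theta$ as a section of $\WW_1$. Under either
hypothesis of (ii), the lattices $\WW_1,\ldots,\WW_{m-1}$ agree at
$\theta$. So $w/(x-\theta)$ also lies in $M'$, and together with $w$ it
spans $M'$. Then $\varphi w\in k(x)w$, and $W$ has a $\varphi$-stable
line. This contradiction proves (ii).\Qed

\subsection{Application: the Atkin-Lehner involutions}

Let $\pp^e$ exactly divide $N$, and let $J$ be the two-sided ideal of $R$
that is generated by $\bf j$ at $\pp$ and is trivial elsewhere. The
Atkin-Lehner involution $w_\pp$ of $X$ takes $\EE$ to the normalized shift
of $\EE\otimes_RJ$.

\medskip
{\bf Corollary to Theorem 1.}
{\em
The involution $w_\pp$ is induced by a linear map of $V$. This map changes
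the sign of the $\pp$-component of $u$, and it interchanges $z_0$ and
$z_1$ if $e\deg\pp$ is odd.
}

{\em Proof}\/: Tensoring with $J$ does not change $\WW$, $h$ or $\varphi$.
It changes the local identifications with $\RR$ at $\pp$ by conjugation by
$\bf j$, which takes $\bf i$ to $-{\bf i}$. It lowers $\deg\EE_0$ by
$2e\deg\pp$, so the chain must be shifted by $e\deg\pp$ steps. Each step
interchanges $z_0$ and $z_1$. The resulting linear map commutes with
$\sigma$, so it acts on $v$ as it does on $\Lambda$.\Qed

\section{Two examples with $m=1$}

We take $\theta$ transcendental over $\F_q$. These examples are checks on
Theorem~1 and play no part in its proof.

First let $X=X_0(T^3)$, so that $N=T^3$ and $c=1$. The conic
$\lambda(u^2)=0$ is parametrized by $u=1+sT-\frac12s^2T^2$. The remaining
equations are
$$
z_0z_1=2s,\qquad z_0^{q+1}+z_1^{q+1}=2(s+s^q)+\theta(s^q-s)^2 .
$$
The quotient by $\mu$ has coordinates $s$ and
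$y=(z_0^{q+1}-z_1^{q+1})/(s^q-s)$, and we find
$$
y^2=\bigl(2+\theta s(1-s^{(q-1)/2})^2\bigr)
    \bigl(2+\theta s(1+s^{(q-1)/2})^2\bigr).
$$
The right side is squarefree of degree $2q$. So the genus is $q-1$, in
agreement with Gekeler's formula~\cite{Gek}. By the Corollary, the
Atkin-Lehner involution is the hyperelliptic involution. Its fixed points
have complex multiplication by $A[\sqrt{aT^3}\,]$ with $a\in\F_q^*$. There
are two square classes of $a$, and the right side accordingly has two
factors.

Next let $q\ge5$, let $D$ be ramified at four primes of degree one, and
let $R$ be maximal. We may take $c$ to be a nonsquare in $\F_q$. The
equation $B(v,v)=0$ defines a smooth del Pezzo surface $S\subset\Pr^4$ of
degree $4$. The last equation of Theorem~1 expresses $\theta$ as a
rational function on $S$. So $S$ is birational to the total space of $X$
over the $\theta$-line.

The $16$ lines of $S$ are given by $u=\epsilon\,(a+z_0T)/\sqrt c$, where
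$\epsilon^2=1$ in $A/N$. Each is stable under $\sigma$, so each lies on
the hypersurface $B_\theta(v,\sigma v)=0$, which has degree $q+1$. The
lines add up to $4$ times the hyperplane class, so the residual curve has
arithmetic genus $2(q-3)(q-4)+1$. The map $\sigma$ has $q^2+6q+1$ fixed
points on $S$, of which $(q-5)^2$ lie on none of the lines. The residual
curve is singular at these points, since there the differential of
$B_\theta(v,\sigma v)$ is proportional to that of $B_\theta(v,v)$. The
difference
$$
2(q-3)(q-4)+1-(q-5)^2=q^2-4q=1+\frac{(q-1)^4}{q^2-1}-\frac{8q}{q+1}
$$
is exactly the genus given by Papikian's formula~\cite{PapG}.

\section{Some curves with many points}

Now let $K=\F_q$, and fix $\theta\in\F_q$. Over a finite field, a purely
inseparable map of smooth projective curves preserves the genus and the
number of points. So by Theorem~1(i) the smooth projective models of
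$Y/\mu$ and $X$ have the same genus and the same number of points over
$\F_{q^2}$.

The ratio of this number to the genus is known to approach the
Drinfeld-Vl\u{a}du\c{t} bound $q-1$ as $d\to\infty$ with $N(\theta)\ne0$.
This holds both for the curves $X_0(\nn)$~\cite{Tae} and for the curves of
maximal orders in division algebras~\cite{PapG}. Theorem~1 gives equations
for all of these sequences. They include prime levels and growing
discriminants, where the curves do not form a recursive tower.

The equations are shortest for $N=T^{2m+2}$, $c=1$ and $\theta=1$. Put
$$
P_i=\sum_{a+b=2m+1}u_au_b^{q^i},\qquad
Q_i=\sum_{a+b=2m}u_au_b^{q^i}-(-1)^iz^{q^i+1}.
$$
Then the conditions
$$
P_0=Q_0=\cdots=P_{m-1}=Q_{m-1}=0,\qquad P_m=Q_m\ne0
$$
define a geometrically irreducible curve in $\Pr^{2m+2}$. For every odd
$q$, the smooth projective models of these curves attain the
Drinfeld-Vl\u{a}du\c{t} bound over $\F_{q^2}$ as $m\to\infty$.

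\begin{thebibliography}{99}

\bibitem{ABB} Auel, A., Bernardara, M., Bolognesi, M.:
Fibrations in complete intersections of quadrics, Clifford algebras,
derived categories, and rationality problems.
J. Math. Pures Appl. {\bf 102} (2014)

\bibitem{BBN} Bassa, A., Beelen, P., Nguyen, N.:
Good families of Drinfeld modular curves. arXiv:1608.07422

\bibitem{BS} Blum, A., Stuhler, U.: Drinfeld modules and elliptic sheaves.
In: Vector Bundles on Curves: New Directions.
Lecture Notes in Math. {\bf 1649} (1997), 110--188

\bibitem{Cas} Casagrande, C.: Rank 2 quasiparabolic vector bundles on
$\Pr^1$ and the variety of linear subspaces contained in two
odd-dimensional quadrics. arXiv:1410.3087

\bibitem{DL} Deligne, P., Lusztig, G.: Representations of reductive groups
over finite fields. Ann. of Math. {\bf 103} (1976), 103--161

\bibitem{DR} Desale, U.V., Ramanan, S.: Classification of vector bundles
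of rank 2 on hyperelliptic curves. Invent. Math. {\bf 38} (1976), 161--185

\bibitem{Ding} Ding, Z.: A toy model of shtukas. arXiv:1802.04482

\bibitem{Dr} Drinfeld, V.G.: Elliptic modules.
Math. USSR Sbornik {\bf 23} (1974), 561--592

\bibitem{EDr} Elkies, N.D.: Explicit towers of Drinfeld modular curves.
arXiv:math/0005140

\bibitem{E237} Elkies, N.D.: Shimura curves for level-3 subgroups of the
$(2,3,7)$ triangle group, and some other examples.
In: Algorithmic Number Theory (ANTS-VII).
Lecture Notes in Comput. Sci. {\bf 4076} (2006)

\bibitem{dFF} de Frutos-Fern\'andez, M.I.: Moduli spaces of shtukas over
the projective line. arXiv:2011.07020

\bibitem{Gek} Gekeler, E.-U.: Invariants of some algebraic curves related
to Drinfeld modular curves. J. Number Theory {\bf 90} (2001), 166--183

\bibitem{Kn} Kneser, M.: Klassenzahlen definiter quadratischer Formen.
Arch. Math. {\bf 8} (1957), 241--250

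\bibitem{LRS} Laumon, G., Rapoport, M., Stuhler, U.: $\cal D$-elliptic
sheaves and the Langlands correspondence.
Invent. Math. {\bf 113} (1993), 217--338

\bibitem{LW} Logan, A., Weinstein, J.: Higher modularity of elliptic
curves over function fields. arXiv:2211.11149

\bibitem{PapG} Papikian, M.: Genus formula for modular curves of
$\cal D$-elliptic sheaves. arXiv:0901.3641

\bibitem{PapL} Papikian, M.: Local diophantine properties of modular
curves of $\cal D$-elliptic sheaves. arXiv:1006.3237

\bibitem{Sch} Schweizer, A.: Hyperelliptic Drinfeld modular curves.
In: Drinfeld Modules, Modular Schemes and Applications
(Alden-Biesen, 1996), 330--343

\bibitem{Tae} Taelman, L.: Drinfeld modular curves have many points.
arXiv:math/0602157

\end{thebibliography}
\end{document}
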